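\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M_+}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp well-posedness for a nonlocal conservation law\\
of re-entrant manufacturing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a conservation law on an interval whose positive velocity
$\lambda(x,W)$ depends on the position $x$ and on the total mass $W$.
Shang and Wang proved that it is well posed for $\lambda\in C^1$ and bounded
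data. We show that no regularity in $x$ is needed, and we find the exact
regularity needed in $W$. For arbitrary finite nonnegative measures as initial
and boundary data, a weak solution exists. It is unique and stable if $\lambda$
has an Osgood modulus of continuity in $W$. If $\lambda$ is Lipschitz in $W$,
the solution stays in $L^p$ for every $p\in[1,\infty]$, and it depends
continuously on the data in the $L^p$-norm for $p<\infty$. In each case,
every weaker modulus admits a counterexample. As an application, we obtain
optimal controls for the backlog and demand tracking problems.
\end{abstract}

\noindent{\bf Keywords:} Conservation law, nonlocal velocity, measure data,
Osgood condition, stability, optimal control.\\
{\bf 2020 MR Subject Classification:} 35L65, 35R05, 35R06, 49J20.

\section{Introduction and main results}

This paper concerns the equation
\begin{equation}\label{eq}
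\partial_t\rho+\partial_x\big(\rho\,\lambda(x,W(t))\big)=0,\qquad
W(t)=\int_0^1\rho(t,x)\,dx,
\end{equation}
on $Q=[0,T]\times[0,1]$, with nonnegative data
\begin{equation}\label{data}
\rho(0,x)=\rho_0(x),\qquad \rho(t,0)\lambda(0,W(t))=u(t).
\end{equation}
The model goes back to \cite{Arm}. It describes a semiconductor factory in
which products return many times to the same machines, so that their speed
depends on the total load $W$. The variable $x$ is the degree of completion,
the in-flux $u$ is the control, and the out-flux $y$ is the flux at $x=1$.
Rough coefficients and rough data are both natural here. The speed may jump
from one production stage to the next, and minimizing sequences in control
problems may tend to impulsive in-fluxes (see \cite{GK}).

Three earlier results treat this problem directly. For
$\lambda=\lambda(W)\in C^1$, Coron, Kawski and Wang \cite{CKW} proved existence
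and uniqueness with $L^p$ data. Shang and Wang \cite{SW} allowed
$\lambda=\lambda(x,W)\in C^1$, but required $L^\infty$ data, a restriction which
they attributed to the dependence on $x$. Gong and Kawski \cite{GK} treated
measures without singular continuous part, for a decreasing Lipschitz velocity
$\lambda(W)$ and a modified notion of weak solution.

Among the works on related equations, \cite{KPS} deals with other nonlocal terms
on an interval. Keimer and Pflug \cite{KP} consider, on the line and with bounded
data, velocities of product form $v(x)V(\gamma*\rho)$ with $v\in L^\infty$ and $V$
locally Lipschitz. Uniqueness under an Osgood condition is known for linear
continuity equations \cite{AB,CJMO} and for nonlocal ones with continuous
convolution kernels \cite{IS}. There the condition is imposed on the velocity
field as a function of $x$. In the present paper the field may be merely
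measurable in $x$, it need not be a product, and the total mass is not a weakly
continuous function of the state, because mass leaves through $x=1$.

We call \emph{modulus} a continuous, concave, nondecreasing function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$ and $\omega(r)>0$ for $r>0$. It is \emph{Lipschitz} if
$\omega(r)/r$ is bounded, and \emph{Osgood} if $\int_0^1dr/\omega(r)=\infty$.
Let $\Lambda(\omega)$ be the class of Borel functions
$\lambda:[0,1]\times[0,\infty)\to(0,\infty)$ for which $\sigma:=1/\lambda$ has the
following property. For every $M>0$ there are $a,b,L>0$ such that
\begin{equation}\label{H}
a\le\sigma(x,w)\le b,\qquad |\sigma(x,w)-\sigma(x,w')|\le L\,\omega(|w-w'|)
\end{equation}
for $x\in[0,1]$ and $w,w'\in[0,M]$. Given a second modulus $\omega_0$, the subclass
$\Lambda(\omega,\omega_0)$ is defined by the additional requirement
\[
|\sigma(x,w)-\sigma(x',w)|\le L\,\omega_0(|x-x'|).
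\]
One obtains the same classes by imposing these conditions on $\lambda$ instead of
$\sigma$. Our main result decides well-posedness for each of them.

\begin{thm}\label{main}
Let $T>0$ and $p\in[1,\infty]$, and let $\Lambda$ be $\Lambda(\omega)$ or
$\Lambda(\omega,\omega_0)$. For every $\lambda\in\Lambda$ and all finite nonnegative
measures $\rho_0,u$, problem \eqref{eq}--\eqref{data} has a weak solution. Moreover:
\begin{enumerate}
\item[(i)] The weak solution is unique for all $\lambda\in\Lambda$ and all measure
data if and only if $\omega$ is Osgood.
\item[(ii)] There is exactly one weak solution in $L^\infty(0,T;L^p(0,1))$ for all
$\lambda\in\Lambda$ and all data in $L^p_+$ if and only if either $\omega$ is
Lipschitz, or $\omega$ is Osgood and $\Lambda=\Lambda(\omega,\omega_0)$ with
$\omega_0$ Lipschitz. This solution belongs to $C^0([0,T];L^r(0,1))$ for every
finite $r\in[1,p]$.
\item[(iii)] Let $p<\infty$. The map $(\rho_0,u)\mapsto\rho$ is well defined and
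continuous from $L^p_+(0,1)\times L^p_+(0,T)$ to $C^0([0,T];L^p(0,1))$ for all
$\lambda\in\Lambda$ if and only if $\omega$ is Lipschitz.
\end{enumerate}
\end{thm}

In particular, \cite[Theorem 3.1]{SW} extends to the whole range
$1\le p\le\infty$ and to velocities that are only measurable in $x$ and Lipschitz
in $W$. In case (i) we also prove a stability estimate in which the constants
depend on the data only through their mass. The necessity statements concern the
classes $\Lambda$; an individual velocity may behave better than its class.

We write characteristics as graphs $t=\tau(x)$. The right-hand side
$\sigma(x,W(\tau))$ of their equation then needs no regularity in $x$. The load
$W$ has bounded variation, and the characteristics cross the lines
$t=\text{const}$ transversally. That transversality can replace continuity is an
idea of Bressan \cite{Br} (see also \cite{BS}), and a form of it underlies the
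contraction arguments in \cite{CKW,GK}. We use it through Lemma \ref{cross}, which
needs no smallness of the mass and leads to a single Osgood inequality for the
nonlinear problem. Weak solutions are related to characteristics by Ambrosio's
superposition principle \cite{AGS}.

Section 2 fixes the notation. Section 3 treats measure data, Section 4 treats
$L^p$ data, and Section 5 proves stability in $L^p$. Section 6 contains the
counterexamples and completes the proof of Theorem \ref{main}. Optimal control is
discussed in Section 7. The appendix contains three basic lemmas and the proof of
Lemma \ref{rep}.

\section{Preliminaries}

We write $\cM(I)$ for the finite nonnegative Borel measures on $I$, $|\mu|$ for
the mass of $\mu$, and $\Phi_\#\mu$ for its image (or law) under a map $\Phi$. The
cone of nonnegative functions in $L^p$ is $L^p_+$. An absolutely continuous measure
is identified with its density. Throughout, $\lambda\in\Lambda(\omega)$,
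\[
\rho_0\in\cM([0,1]),\qquad u\in\cM([0,T]),\qquad |\rho_0|+|u|\le M,
\]
and $a,b,L$ are the constants in \eqref{H} for this $M$. The letter $C$ denotes
constants that depend only on $a,b,L,M,T$ and the moduli. When a modulus is
Lipschitz, we take it to be $r\mapsto r$ in the positive results. By concavity,
$\omega(r)/r$ is nonincreasing.

Two measures $\mu,\bar\mu\in\cM(\R)$ are called \emph{$\vep$-close} if there is a
measure $\pi$ on $\{(s,\bar s):|s-\bar s|\le\vep\}$, with marginals at most $\mu$
and $\bar\mu$, such that $|\mu|+|\bar\mu|-2|\pi|\le\vep$. This is the coupling form
of the Prokhorov distance. It holds when the total variation of $\mu-\bar\mu$ is
at most $\vep$. If $\mu_k\to\mu$ weakly on a compact interval, then $\mu_k$ and
$\mu$ are $\vep$-close for large $k$. To see this, cut $\R$ into intervals shorter
than $\vep$ whose endpoints are not atoms of $\mu$, and match as much mass as
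possible in each of them.

Given a Borel function $w:\R\to[0,M]$, a \emph{characteristic of $w$} is a solution of
\begin{equation}\label{char}
\tau(x)=\tau(0)+\int_0^x\sigma\big(\xi,w(\tau(\xi))\big)\,d\xi,\qquad 0\le x\le1.
\end{equation}
Thus $\tau(x)$ is the time at which a product passes $x$. The function $\tau$ is
bi-Lipschitz, and \eqref{char} is equivalent to $\gamma'=\lambda(\gamma,w(t))$ a.e.\ for
$\gamma=\tau^{-1}$. Changing $w$ on a null set does not change its characteristics.
Let $\cK$ be the compact subset of $C^0([0,1])$ formed by the Lipschitz functions
with $\tau(0)\in[-b,T]$ and $a\le\tau'\le b$.

To treat the two data together, we regard the initial mass as having entered at
negative times. Fix $c_-,c_+\in[0,M]$, which serve as fictitious loads before time
$0$ and after time $T$, and put
\begin{equation}\label{nu}
\nu:=u+(s_0)_\#\rho_0,\qquad s_0(x):=-\int_0^x\sigma(\xi,c_-)\,d\xi.
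\end{equation}
For $\eta\in\cM(\cK)$ with $|\eta|\le M$, define
\begin{equation}\label{w}
w_\eta(t):=\begin{cases}
c_-,&t<0,\\
\eta\{\tau:\tau(0)\le t<\tau(1)\},&0\le t<T,\\
c_+,&t\ge T.
\end{cases}
\end{equation}
Unless stated otherwise, $c_\pm=0$. In that case, with $\kappa$ the projection of
$\R$ onto $[0,T]$,
\begin{equation}\label{wcdf}
w_\eta(t)=\eta\{\kappa(\tau(0))\le t\}-\eta\{\kappa(\tau(1))\le t\},\qquad t\in\R.
\end{equation}

\section{Well-posedness of the Cauchy problem with measure data}

\begin{defn}\label{weak}
A \emph{weak solution} of \eqref{eq}--\eqref{data} is a Borel family
$\rho(t,\cdot)\in\cM([0,1))$, $0\le t\le T$, such that $W(t):=\rho(t,[0,1))$ is
bounded and
\begin{equation}\label{weakeq}
\int_0^T\!\!\int\big(\partial_t\varphi+\lambda(x,W(t))\partial_x\varphi\big)\,\rho(t,dx)\,dt
+\int\varphi(t,0)\,u(dt)+\int\varphi(0,x)\,\rho_0(dx)=0
\end{equation}
for all $\varphi\in C^1(Q)$ that vanish for $t=T$ and for $x=1$. Solutions that
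agree for a.e.\ $t$ are identified.
\end{defn}

For functions, \eqref{weakeq} is the identity used in \cite{CKW,SW}. We call
$\eta\in\cM(\cK)$ a \emph{Lagrangian solution} if the law of $\tau(0)$ under $\eta$
is $\nu$ and $\eta$-a.e.\ $\tau$ is a characteristic of $w_\eta$.

\begin{lem}\label{rep}
For any choice of $c_\pm$, the weak solutions are exactly the families given by
\begin{equation}\label{rhoeta}
\rho(t,[0,x))=\eta\{\tau(0)\le t<\tau(x)\},\qquad (t,x)\in Q,
\end{equation}
where $\eta$ is a Lagrangian solution.
\end{lem}

The proof is given in the appendix. We always use the representative
\eqref{rhoeta}. Changing $c_\pm$ only changes the parts of the curves that lie
outside $Q$. The \emph{out-flux} $y$ is the law of $\tau(1)$, restricted to $[0,T]$.
The \emph{cumulative flow} is
\[
N(t,x):=\eta\{\tau(x)\le t\}=|\rho_0|+u([0,t])-\rho(t,[0,x)).
\]
Thus $N(t,1)=y([0,t])$ and $W(t)=N(t,0)-N(t,1)$.

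\begin{thm}\label{exist}
For every modulus $\omega$, every $\lambda\in\Lambda(\omega)$ and all measure data,
there is a weak solution.
\end{thm}

\begin{proof}
Approximate $\nu$ weakly by finite sums $\nu_k$ of point masses in $[-b,T]$, with
$|\nu_k|=|\nu|$. For these finitely many products we construct the motion forward
in time. Between two consecutive events (an entry, an exit, or one of the times $0$
and $T$) the load is constant, and \eqref{char} is an explicit integration. There
are finitely many events. We obtain a finitely supported $\eta_k\in\cM(\cK)$,
carried by characteristics of $w_{\eta_k}$, under which $\tau(0)$ has law $\nu_k$.

Along a subsequence, $\eta_k\to\eta$ weakly, and $\tau(0)$ has law $\nu$ under $\eta$.
The two terms in \eqref{wcdf} are distribution functions of continuous functions on
$\cK$. Hence there is a countable set $D$ such that $w_{\eta_k}(t_k)\to w_\eta(t)$
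whenever $t_k\to t\notin D$. Every $\tau$ in the support of $\eta$ is a uniform limit
of curves $\tau_k$ in the support of $\eta_k$. Since $\tau$ is strictly increasing,
$w_{\eta_k}(\tau_k(\xi))\to w_\eta(\tau(\xi))$ for all but countably many $\xi$. By
dominated convergence in \eqref{char}, $\tau$ is a characteristic of $w_\eta$. So $\eta$
is a Lagrangian solution.
\end{proof}

\begin{thm}\label{unique}
If $\omega$ is Osgood, the weak solution is unique. Moreover, there is a constant
$C$ with the following property. Let $(\rho_0,u)$ and $(\bar\rho_0,\bar u)$ have mass
at most $M$. Suppose that $\rho_0,\bar\rho_0$ are $\vep$-close and $u,\bar u$ are
$\vep$-close, where $0<\vep\le1$. Then
\begin{equation}\label{stab}
\sup_x\|(N-\bar N)(\cdot,x)\|_{L^1(0,T)}+\sup_t\|(N-\bar N)(t,\cdot)\|_{L^1(0,1)}
\le C\,\Theta(\vep),
\end{equation}
where $\Theta(\vep)$ is defined by $\int_\vep^{\Theta(\vep)}dr/\omega(r)=C$.
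\end{thm}

The Osgood condition gives $\Theta(\vep)\to0$ as $\vep\to0$. For $\omega(r)=r$ we have
$\Theta(\vep)=e^C\vep$, so that the dependence is Lipschitz.

\begin{proof}
It suffices to prove \eqref{stab} for any two Lagrangian solutions $\eta,\bar\eta$,
since equal data are $\vep$-close for every $\vep$. Write $w=w_\eta$ and
$\bar w=w_{\bar\eta}$.

By \eqref{nu}, $\nu$ and $\bar\nu$ are $\vep_1$-close with $\vep_1=\max\{2,b\}\vep$.
Let $\pi$ be a corresponding coupling. Disintegrate $\eta=\int\eta_s\,\nu(ds)$ with
respect to $\tau(0)$, do the same for $\bar\eta$, and set
$\Pi:=\int\eta_s\otimes\bar\eta_{\bar s}\,d\pi(s,\bar s)$. The marginals of $\Pi$ are at
most $\eta$ and $\bar\eta$, and they leave out a total mass of at most $\vep_1$. The
measure $\Pi$ is concentrated on the set $\cP$ of pairs $(\tau,\bar\tau)\in\cK^2$ of
characteristics of $w$ and $\bar w$ with $|\tau(0)-\bar\tau(0)|\le\vep_1$. Define the
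nondecreasing function
\[
\delta(t):=\sup\big\{|\tau(x)-\bar\tau(x)|:\ (\tau,\bar\tau)\in\cP,\ x\in[0,1],\
\min\{\tau(x),\bar\tau(x)\}\le t\big\},
\]
with $\sup\emptyset=0$. Let $\mu$ be the sum of the laws of $\kappa(\tau(0))$ and
$\kappa(\tau(1))$ under $\eta$ and under $\bar\eta$. Then $|\mu|\le4M$, and by \eqref{wcdf},
\begin{equation}\label{var}
|w(t')-w(t)|\le\mu((t,t']),\qquad|\bar w(t')-\bar w(t)|\le\mu((t,t'])\qquad(t\le t').
\end{equation}

We claim that
\begin{equation}\label{ww}
|w(t)-\bar w(t)|\le\vep_1+\mu\big((t,t+\delta(t)]\big),\qquad t\in\R.
\end{equation}
The left side vanishes unless $0\le t<T$. For such $t$, the unmatched mass
contributes at most $\vep_1$. A matched pair contributes only if, for $x=0$ or $x=1$,
one of the numbers $\tau(x),\bar\tau(x)$ is at most $t$ and the other exceeds $t$. The
larger one then lies in $(t,t+\delta(t)]$, and so does its image under $\kappa$. This
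proves \eqref{ww}.

Let $(\tau,\bar\tau)\in\cP$ and $m:=\min\{\tau,\bar\tau\}$. By \eqref{var} and \eqref{ww},
\[
|w(\tau(\xi))-\bar w(\bar\tau(\xi))|\le\vep_1+2\mu\big((r,r+\delta(r)]\big),\qquad r=m(\xi).
\]
Subtract the two equations \eqref{char}, use \eqref{H}, and change variables to
$r=m(\xi)$. Since $m'\ge a$, we get $|\tau(x)-\bar\tau(x)|\le\Delta(m(x))$, where
\[
\Delta(t):=\vep_1+\frac La\int_{-b}^t\omega\Big(\vep_1+2\mu\big((r,r+\delta(r)]\big)\Big)\,dr.
\]
As $\Delta$ is nondecreasing, it follows that $\delta\le\Delta$. Since also
$\vep_1\le\Delta$ and $\omega(r)/r$ is nonincreasing,
\[
\frac{\Delta'(t)}{\omega(\Delta(t))}\le\frac La
\Big(1+2\,\frac{\mu((t,t+\Delta(t)])}{\Delta(t)}\Big)\qquad\text{a.e.}
\]
The functions $t$ and $t+\Delta(t)$ both have slope at least $1$. By Lemma \ref{cross},
the integral of the last quotient is therefore at most $|\mu|$, and
\[
\int_{\vep_1}^{\Delta(T+b)}\frac{dr}{\omega(r)}\le\frac La\,(T+2b+8M).
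\]
Moreover $\int_\vep^{\vep_1}dr/\omega(r)\le\vep_1/\omega(\vep)\le\max\{2,b\}/\omega(1)$.
All curves in $\cK$ are bounded above by $T+b$. Hence, for a suitable $C$, every pair in
$\cP$ satisfies $\|\tau-\bar\tau\|_\infty\le\Theta(\vep)$.

For such a pair, the indicators of $\{\tau(x)\le t\}$ and $\{\bar\tau(x)\le t\}$ differ
on a set of $t$ of measure at most $\Theta(\vep)$ when $x$ is fixed, and on a set of $x$
of measure at most $\Theta(\vep)/a$ when $t$ is fixed. Integrating with respect to $\Pi$
and adding the unmatched mass gives \eqref{stab}.
\end{proof}

\section{Well-posedness of the Cauchy problem with $L^p$ data}

\begin{thm}\label{lp}
Assume that $\lambda\in\Lambda(\omega)$ with $\omega$ Lipschitz, or that
$\lambda\in\Lambda(\omega,\omega_0)$ with $\omega_0$ Lipschitz. Let $p\in[1,\infty]$,
$\rho_0\in L^p_+(0,1)$ and $u\in L^p_+(0,T)$. Then every weak solution belongs to
$C^0([0,T];L^r(0,1))$ for all finite $r\in[1,p]$, and
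\begin{equation}\label{lpbound}
\sup_t\|\rho(t,\cdot)\|_{L^p(0,1)}+\|y\|_{L^p(0,T)}
\le C\big(\|\rho_0\|_{L^p(0,1)}+\|u\|_{L^p(0,T)}\big).
\end{equation}
\end{thm}

\begin{proof}
\emph{Case 1. $\omega$ is Lipschitz.} Since $s_0$ is bi-Lipschitz, $\nu$ has a density, with
$\|\nu\|_{L^p}\le C(\|\rho_0\|_{L^p}+\|u\|_{L^p})$ for any choice of $c_-$. Let $\eta$ be the
Lagrangian solution, $w=w_\eta$, and $\mu$ the variation measure of $w$. Then
$|\mu|\le2M$. For two characteristics $\tau,\bar\tau$ of $w$, the function
$d=|\tau-\bar\tau|$ satisfies
\[
|d'|\le L\,\mu\big((\min\{\tau,\bar\tau\},\max\{\tau,\bar\tau\}]\big).
\]
By Lemma \ref{cross}, the right side equals $\ell(x)d(x)$ with $\int_0^1\ell\le2LM/a$.
Gronwall's inequality, used in both directions, gives
\begin{equation}\label{bilip}
K^{-1}d(0)\le d(x)\le Kd(0),\qquad K:=e^{2LM/a}.
\end{equation}
In particular, $\tau(1)$ determines $\tau(0)$. So the law of $\tau(1)$ has no atoms, $W$ is
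continuous on $[0,T]$, and $W(0)=|\rho_0|$.

From now on we take $c_-=W(0)$ and $c_+=W(T)$. Then $w$ is continuous on $\R$, and
\eqref{bilip} still holds. By Carath\'eodory's existence theorem and \eqref{bilip}, for each
$s\in\R$ there is exactly one characteristic $\tau(\cdot;s)$ with $\tau(0;s)=s$. Let
$S(\cdot,x)$ be the inverse of $\tau(x;\cdot)$. Both maps are increasing, with slopes in
$[K^{-1},K]$. For $x'<x$ and $s=S(t,x)$ we have
\begin{equation}\label{Sx}
\tau(x';S(t,x'))-\tau(x';s)=\int_{x'}^x\sigma\big(\xi,w(\tau(\xi;s))\big)\,d\xi,
\end{equation}
so $-S(t,\cdot)$ has slopes in $[a/K,bK]$. Since
\begin{equation}\label{NS}
N(t,x)=\int_{-b}^{S(t,x)}\nu(s)\,ds,
\end{equation}
estimate \eqref{lpbound} follows by a change of variables. Also, $W$ is absolutely
continuous, with $W'=u-y$.

To prove continuity in time, we compute the Jacobian of the flow. Put
\[
g(x,t):=\partial_t\big[\sigma(x,w(t))\big],\qquad \Gamma(x,s):=g(x,\tau(x;s)),\qquad
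J(x,s):=\exp\int_0^x\Gamma(\xi,s)\,d\xi.
\]
As $|g|\le L|w'|$, both $g$ and $\Gamma$ belong to $L^1((0,1)\times\R)$. For $h>0$,
\[
\log\frac{\tau(x;s+h)-\tau(x;s)}h=\int_0^x\Gamma^h(\xi,s)\,d\xi,
\]
where $\Gamma^h(\xi,s)$ is the mean of $g(\xi,\cdot)$ over $[\tau(\xi;s),\tau(\xi;s+h)]$. By
\eqref{bilip},
\[
\|\Gamma^h-\Gamma\|_{L^1}\le K^3\sup_{0\le\theta\le Kh}\|g(\cdot,\cdot+\theta)-g\|_{L^1}
\longrightarrow0\qquad(h\to0).
\]
So there is a sequence $h_j\to0$ along which, for a.e.\ $s$, the difference quotient above
converges to $J(x,s)$ uniformly in $x$. For these $s$ we have $K^{-1}\le J(\cdot,s)\le K$.

Fix $t\in[0,T]$. For a.e.\ $x$, the value $s=S(t,x)$ is of this kind, $S(t,\cdot)$ is
differentiable at $x$, and $x$ is a Lebesgue point of $\sigma(\cdot,W(t))$. Define $x_j<x$ by
$S(t,x_j)=s+h_j$. By \eqref{H} and the continuity of $w$, identity \eqref{Sx} reads
\[
h_j\big(J(x,s)+o(1)\big)=(x-x_j)\big(\sigma(x,W(t))+o(1)\big).
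\]
Thus $-\partial_xS=\sigma/J$, and \eqref{NS} yields
\begin{equation}\label{formula}
\rho(t,x)=\sigma(x,W(t))\,\frac{\nu(S(t,x))}{J(x,S(t,x))},\qquad
y(t)=\frac{\nu(S(t,1))}{J(1,S(t,1))}.
\end{equation}
The first formula holds for every $t$ and a.e.\ $x$, the second for a.e.\ $t$.

Let $t_k\to t$. Then $\sigma(\cdot,W(t_k))$ converges uniformly, and $\nu(S(t_k,\cdot))$
converges in $L^r$ by Lemma \ref{comp}. The same lemma, applied to
$s\mapsto\Gamma(\cdot,s)\in L^1(0,1)$, shows that the bounded functions
$1/J(x,S(t_k,x))$ converge in measure. Hence $\rho(t_k,\cdot)\to\rho(t,\cdot)$ in $L^r$.

\smallskip
\emph{Case 2. $\omega_0$ is Lipschitz.} Extend $\lambda(\cdot,w)$ to $\R$ by its values at $0$
and $1$. The field $\lambda(x,W(t))$ is bounded, and Lipschitz in $x$. Its flow $X_t$ is such
that $X_t\circ X_{t'}^{-1}$ has slopes in $[e^{-C|t-t'|},e^{C|t-t'|}]$. The trajectory that
reaches $x=0$ at time $s$ starts from $-\int_0^s\lambda(0,W(t))\,dt$, which is a bi-Lipschitz
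function of $s$. Let $\tilde\rho_0\in L^p(\R)$ be the sum of $\rho_0$ and the image of $u$ under
this function. By Lemma \ref{rep}, $\rho(t,\cdot)$ is the restriction of $(X_t)_\#\tilde\rho_0$
to $[0,1)$. The bound for $\rho$ and its continuity in time follow from the bound on the
slopes and Lemma \ref{comp}. Finally, a product that leaves at time $t$ is at
$1+\int_t^T\lambda(1,W(t'))\,dt'$ at time $T$. So $y$ is a bi-Lipschitz image of a restriction
of $(X_T)_\#\tilde\rho_0$, which gives the bound for $y$.
\end{proof}

\begin{rem}[Solutions of variable sign]
In \cite{CKW,SW}, competing solutions are not assumed to be nonnegative. Uniqueness holds
in this sense as well. Under the assumptions of Theorem \ref{lp}, with $\omega$ Osgood, let
$\bar\rho\in C^0([0,T];L^1(0,1))$ satisfy \eqref{weakeq}, with $\bar W\ge0$ so that the equation
makes sense. We show that $\bar\rho=\rho$. Enlarge $M$ so that $\bar W\le M$. Test functions of
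the form $\int_x^1\psi(t,\xi)\,d\xi$ show that $\bar N\in C^0(Q)\cap W^{1,1}(Q)$, that
$\partial_t\bar N=\lambda(x,\bar W)\bar\rho$ and $\partial_x\bar N=-\bar\rho$, and that
$\bar N=N$ for $t=0$ and for $x=0$.

In Case 2, $\bar N$ is constant along the bi-Lipschitz flow of $\lambda(x,\bar W(t))$. It is
therefore nonincreasing in $x$. So $\bar\rho\ge0$, and Theorem \ref{unique} applies.

In Case 1, the function $E=\bar N-N$ satisfies
\[
|\sigma(x,W)\partial_tE+\partial_xE|\le\tfrac La\,|E(t,1)|\,|\bar\rho|.
\]
Suppose that $E=0$ for $t\le t_0$, and let $t_0<t_1\le\min\{t_0+a,T\}$. Integration in the
bi-Lipschitz coordinates $(x,s)$ gives
\[
\int_{t_0}^{t_1}|E(t,1)|\,dt\le\frac{K^2L}a\,
\sup_t\int_{1-(t_1-t_0)/a}^1|\bar\rho(t,x)|\,dx\ \int_{t_0}^{t_1}|E(t,1)|\,dt.
\]
The supremum tends to $0$ with $t_1-t_0$. Hence $E(\cdot,1)$, and then $E$, vanish on a further
time interval whose length does not depend on $t_0$. Thus $E\equiv0$.
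\end{rem}

\section{Stability in $L^p$ with respect to the initial and boundary data}

\begin{thm}\label{strong}
Let $\lambda\in\Lambda(\omega)$ with $\omega$ Lipschitz, and let $p\in[1,\infty)$. If
$\rho_{0,k}\to\rho_0$ in $L^p_+(0,1)$ and $u_k\to u$ in $L^p_+(0,T)$, then $\rho_k\to\rho$ in
$C^0([0,T];L^p(0,1))$ and $y_k\to y$ in $L^p(0,T)$.
\end{thm}

\begin{proof}
We use the notation of Case 1 above, with an index $k$ for the perturbed problems and a
common bound $M$. For $s<0$ we have $\nu_k=(\rho_{0,k}\lambda(\cdot,W_k(0)))\circ s_{0,k}^{-1}$.
Here the first function is extended by zero and $s_{0,k}$ is extended with slope $-1$ beyond
$x=1$. Since $W_k(0)\to W(0)$, Lemma \ref{comp} gives $\nu_k\to\nu$ in $L^p(\R)$.

By \eqref{formula}, the functions $y_k$, and hence $W_k'=u_k-y_k$, are equi-integrable.
Theorem \ref{unique} gives $W_k\to W$ in $L^1$, so the convergence is uniform. By the
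Arzel\`a--Ascoli theorem and the uniqueness of characteristics, $\tau_k\to\tau$ and $S_k\to S$
locally uniformly.

The main point is that $W_k'\to W'$ strongly in $L^1$. Set
\[
e(t):=\limsup_{k\to\infty}\int_0^t|W_k'-W'|.
\]
Suppose that $e(t_0)=0$. Let $t_0<t_1\le T$ and $I:=[S(t_0,1),S(t_1,1)]$. By Lemma \ref{comp},
$(\nu/J(1,\cdot))\circ S_k(\cdot,1)\to y$ in $L^1$. Compare this function with $y_k$, using
\eqref{formula}, the change of variables $s=S_k(t,1)$, and $\nu_k\to\nu$. We obtain
\begin{equation}\label{e1}
e(t_1)\le K^2\limsup_{k\to\infty}\int_I\nu(s)\,|\log J_k(1,s)-\log J(1,s)|\,ds.
\end{equation}
Next, write
\begin{equation}\label{split}
\Gamma_k-\Gamma=(g_k-g)(x,\tau_k)+\big[g(x,\tau_k)-g(x,\tau)\big].
\end{equation}
The bracket tends to $0$ in $L^1((0,1)\times(-b,T))$, by Lemma \ref{comp} for each $x$ and
dominated convergence. The functions $g_k$ and $g$ vanish for $t\notin[0,T]$. Therefore, with
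$\nu^n:=\min\{\nu,n\}\mathbf 1_I$,
\[
\int\nu^n\,|\log J_k(1,s)-\log J(1,s)|\,ds
\le K\iint_Q\nu^n(S_k(t,x))\,|g_k-g|\,dx\,dt+o(1).
\]
The bounded functions $\nu^n\circ S_k$ converge in measure to $\phi:=\nu^n\circ S$, and the
$g_k$ are equi-integrable. So we may replace $\nu^n\circ S_k$ by $\phi$. For $t>t_1$ we have
$S(t,x)>S(t_1,1)$, and hence $\phi=0$. Also $\int_0^1\phi(t,x)\,dx\le(K/a)\int_I\nu$ for every
$t$. Lemma \ref{chain} now gives
\[
\limsup_{k\to\infty}\int\nu^n\,|\log J_k(1,s)-\log J(1,s)|\,ds
\le\frac{5LK^2}a\,e(t_1)\int_I\nu .
\]
Since $|\log J_k-\log J|\le2\log K$, we may let $n\to\infty$. With \eqref{e1} and
$\int_I\nu=\int_{t_0}^{t_1}y$, this yields
\[
e(t_1)\le\frac{5LK^4}a\,e(t_1)\int_{t_0}^{t_1}y(t)\,dt.
\]
Thus $e(t_1)=0$ as soon as $t_1-t_0$ is below a positive number independent of $t_0$.
Starting from $e(0)=0$, we reach $e(T)=0$ in finitely many steps.

Lemma \ref{chain} with $\phi=1$ now gives $g_k\to g$ in $L^1$. By \eqref{split},
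$\Gamma_k\to\Gamma$ in $L^1((0,1)\times(-b,T))$. As at the end of Case 1, formula
\eqref{formula} and Lemma \ref{comp} show that $y_k\to y$ in $L^p$, and that
$\rho_k(t_k,\cdot)\to\rho(t,\cdot)$ in $L^p$ whenever $t_k\to t$. Since $\rho$ is continuous in
time, the convergence of $\rho_k$ is uniform in $t$.
\end{proof}

\section{Sharpness of the assumptions}

\begin{thm}\label{sharp}
Let $T>0$, and let $\omega,\omega_0$ be moduli.
\begin{enumerate}
\item[(a)] If $\omega$ is not Osgood, there is a nonincreasing velocity
$\lambda=\lambda(W)\in\Lambda(\omega)$ for which the data $\rho_0=1$, $u=1$ have infinitely many
bounded weak solutions.
\item[(b)] If neither $\omega$ nor $\omega_0$ is Lipschitz, there is
$\lambda\in\Lambda(\omega,\omega_0)$ for which every weak solution with data $\rho_0=0$, $u=1$
has a nonzero singular part for all $t$ in some interval.
\item[(c)] If $\omega$ is not Lipschitz, there are $\lambda\in\Lambda(\omega)$, Lipschitz in $x$,
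and data $(\rho_{0,k},u_k)\to(\rho_0,u)$ in $L^\infty$ such that no corresponding solutions
satisfy $\rho_k\to\rho$ in $C^0([0,T];L^1(0,1))$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We adapt the classical example for ordinary differential equations. Put
$f:=\min\{\omega,\frac12\}$ and $\lambda(W):=1-f((W-1)^+)$. Choose any $t_0\in[(T-1)^+,T)$. For
$t\ge t_0$, define $z(t)$ by $\int_0^{z(t)}dr/f(r)=t-t_0$, and set
\[
\xi(t):=\int_{t_0}^t\lambda(1+z(s))\,ds=t-t_0-z(t)\le1.
\]
Let $\rho=1$ if $t\le t_0$ or $x\ge\xi(t)$, and let $\rho(t,\xi(t)-\xi(s))=1/\lambda(1+z(s))$ for
$t_0\le s\le t$. This function solves the linear problem with the given data and with velocity
$1$ before $t_0$ and $\lambda(1+z(t))$ after $t_0$. Its mass after $t_0$ is
$(t-t_0)+1-\xi(t)=1+z(t)$. It is therefore a weak solution, and different $t_0$ give different
solutions.

\smallskip
Parts (b) and (c) use two observations. First, let $\omega_*$ be a modulus, and let $F$ be
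$A$-Lipschitz with $|F|\le Ar$. Considering $|z-z'|\le r$ and $|z-z'|>r$ separately, we see that
\begin{equation}\label{interp}
\omega_*(r)/r\ge2^{k+1}A\quad\Longrightarrow\quad|F(z)-F(z')|\le2^{-k}\omega_*(|z-z'|).
\end{equation}
If $\omega_*$ is not Lipschitz, the condition on the left holds for all small $r$. Second, let
$H_c$ be the time-$c$ map of
\[
z'=h(z),\qquad h(z):=-\frac{\sin2\pi z}{2\pi}.
\]
It is a smooth diffeomorphism which commutes with integer translations, fixes $\frac12\Z$, and
moves each point by less than $\frac12$. For a.e.\ $z$, $\dist(H_c(z),\Z)\to0$ as $c\to\infty$.

\smallskip
(b) It is known that non-Lipschitz flows may destroy absolute continuity (see the discussion
in \cite{CJMO}). We need an example of the form \eqref{eq} for arbitrary moduli. Let
$\omega_*:=\min\{\omega,\omega_0\}$, $d:=\frac14\min\{T,\frac12\}$ and $x_k:=d(1-2^{-k})$. We take
\[
\sigma(x,W):=1+\sum_{k\ge1}\chi_k(x)\,r_k\,h\Big(\frac{W-x}{r_k}\Big),\qquad
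0\le\chi_k\in C_c^\infty(x_{k-1},x_k),\quad d/r_k\in\mathbb N.
\]
Write $c_k:=\int\chi_k$ and $Z_k(\zeta):=r_kH_{c_k}(\zeta/r_k)$, a diffeomorphism of $[0,d]$. Let
$m_0$ be Lebesgue measure on $[0,d]$, and $m_k:=(Z_k)_\#m_{k-1}$.

We choose the parameters inductively, with $r_0=1$. Let $D_{k-1}$ be a bound for the density of
$m_{k-1}$. First take $\chi_k$ with $c_k$ so large that the set
$\{z\in[0,1]:\dist(H_{c_k}(z),\Z)>2^{-k}\}$ has measure at most $2^{-k}/D_{k-1}$. Then, with
$A_k:=\|\chi_k\|_\infty+\|\chi_k'\|_\infty$, take $r_k\le2^{-k}r_{k-1}$ so small that
$A_kr_k\le\frac12$ and $\omega_*(r_k)/r_k\ge2^{k+1}A_k$. Then $\frac12\le\sigma\le\frac32$, and
\eqref{interp}, applied to each term in each variable, shows that
$\lambda=1/\sigma\in\Lambda(\omega,\omega_0)$.

By construction, $m_k\{\dist(\zeta,r_k\Z)>2^{-k}r_k\}\le2^{-k}$. The maps $Z_j$ with $j>k$
together move a point by at most $\sum_{j>k}r_j/2\le2^{-k}r_k$. Hence $Z_k\circ\dots\circ Z_1$
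converges uniformly to a map $Z$, and $Z_\#m_0$ gives mass at most $2^{-k}$ to the complement of
\[
E_k:=\{\zeta\in[0,d]:\dist(\zeta,r_k\Z)\le2^{1-k}r_k\}.
\]
The length of $E_k$ is at most $2^{2-k}d$. So $Z_\#m_0$ is concentrated on the null set
$\liminf E_k$.

Consider any solution with $\rho_0=0$ and $u=1$. Nothing leaves before time $\frac12$, so
$W(t)=t$ for $t<4d$. A characteristic with $\tau(0)=s\in[0,d]$ satisfies $\tau<3d$ on $[0,d]$.
Thus $\zeta=\tau(x)-x$ solves $\zeta'=\chi_k(x)r_kh(\zeta/r_k)$ on $[x_{k-1},x_k]$. It follows that
$\tau(x)=x+Z(s)$ for $x\ge d$. For $2d\le t\le4d$, the measure $\rho(t,\cdot)$ therefore dominates
the image of $Z_\#m_0$ under $\zeta\mapsto t-\zeta$, which is singular and has mass $d$.

\smallskip
(c) Let $\vep_k:=10^{-k}$, and let $\chi\in C_c^\infty(\frac12,3)$ satisfy $0\le\chi\le1$ and
$\chi=1$ on $[1,2]$. Set
\[
\lambda(x,W):=1+\sum_{k\ge1}\chi(v_k)\,r_k\,h\Big(\frac{x+1-v_k}{r_k}\Big),\qquad
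v_k:=\frac{W-1}{\vep_k}.
\]
Here $1/(2r_k)\in\mathbb N$ and $\omega(r_k)/r_k\ge2^{k+1}(1+\|\chi'\|_\infty)/\vep_k$. The terms
have disjoint supports. So $|\lambda-1|\le\frac12$ and $\lambda$ is $1$-Lipschitz in $x$, and
$\lambda\in\Lambda(\omega)$ by \eqref{interp}. Take
\[
\rho_0=2\cdot\mathbf 1_{(0,1/2)},\qquad u=0,\qquad\rho_{0,k}=(1+\vep_k)\rho_0,\qquad u_k=\vep_k.
\]
Nothing leaves up to the time $t_*:=\min\{T,\frac14\}$. Until then $W=1$ and
$W_k=1+\vep_k(1+t)$, so the velocities are $1$ and $1+r_kh((x-t)/r_k)$. For
$t_*<x<t_*+\frac12$ we find
\[
\rho(t_*,x)=2,\qquad\rho_k(t_*,x)=2(1+\vep_k)\,H_{-t_*}'\Big(\frac{x-t_*}{r_k}\Big).
\]
The $L^1$-distance of these functions on that interval tends to
$\int_0^1|H_{-t_*}'(z)-1|\,dz>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Theorem \ref{exist}. The conditions in (i)--(iii) are sufficient by Theorems
\ref{unique}, \ref{lp} and \ref{strong}. The velocities in Theorem \ref{sharp}(a) and (c) belong to
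$\Lambda(\omega,\omega_0)$ for every $\omega_0$. Necessity therefore follows from (a) in (i), and
from (c) in (iii). In (ii) it follows from (a) and (b), where we take $\omega_0=\omega$ if
$\Lambda=\Lambda(\omega)$.
\end{proof}

\begin{rem}
The positivity of $\lambda$ cannot be dropped either. Let $p<\infty$, $\lambda=(1-W)^+$, $u=0$ and
$\rho_0(x)=\theta(1-x)^{\theta-1}\in L^p$, where $1-1/p<\theta<1$. The translate of $\rho_0$ by
$\xi(t)\in[0,1]$ has mass $1-\xi^\theta$ in $(0,1)$. It is thus a solution whenever
$\xi'=\xi^\theta$ and $\xi(0)=0$, and uniqueness fails.
\end{rem}

\section{Optimal control for the backlog and demand tracking problems}

Given a demand $y_d\in L^1(0,T)$, the backlog is $\beta(t):=y([0,t])-\int_0^ty_d$. Part (b) below
contains \cite[Theorem 5.1]{SW}, where $r=\infty$ and $\lambda\in C^1$, and the existence theorem
of \cite{CKW}, where $p=r=2$ and $\lambda=\lambda(W)$.

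\begin{thm}
Let $\lambda\in\Lambda(\omega)$ with $\omega$ Osgood.
\begin{enumerate}
\item[(a)] Let $\rho_0\in\cM([0,1])$, $M_0>0$ and $1\le p<\infty$. Then $\|\beta\|_{L^p(0,T)}$
attains its minimum over $\{u\in\cM([0,T]):|u|\le M_0\}$.
\item[(b)] Let $\lambda$ also satisfy the assumption of Theorem \ref{lp}. Let $1<r\le\infty$,
$1\le p\le r$, $\rho_0\in L^r_+(0,1)$ and $y_d\in L^p(0,T)$. Then
$\|u\|_{L^r}^2+\|y-y_d\|_{L^p}^2$ attains its minimum over $L^r_+(0,T)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) A minimizing sequence has a subsequence that converges weakly to an admissible $u$. By
Theorem \ref{unique}, $N_k(\cdot,1)\to N(\cdot,1)$ in $L^1$. These functions are uniformly bounded,
so they converge in $L^p$, and $u$ is a minimizer.

(b) A minimizing sequence is bounded in $L^r$, so a subsequence converges weakly-$*$ to some
$u\in L^r_+$. Again $N_k(\cdot,1)\to N(\cdot,1)$ in $L^1$. The derivatives $y_k$ are bounded in $L^r$
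by \eqref{lpbound}, and hence converge weakly-$*$ to $y$. Both terms of the cost are lower
semicontinuous under these convergences.
\end{proof}

\appendix
\section{Appendix}

\subsection{Basic lemmas}

\begin{lem}\label{cross}
Let $f_1\le f_2$ be continuous functions on a bounded interval, all of whose difference quotients
are at least $\alpha>0$. For every $\mu\in\cM(\R)$,
\[
\int_{\{f_1<f_2\}}\frac{\mu\big((f_1(x),f_2(x)]\big)}{f_2(x)-f_1(x)}\,dx\le\frac{|\mu|}\alpha.
\]
\end{lem}

\begin{proof}
For fixed $t$, the set $E=\{x:f_1(x)<t\le f_2(x)\}$ is an interval. Suppose that it has endpoints
$x_1<x_2$. For $x\in E$ we have $f_2(x)-t\ge\alpha(x-x_1)$ and $t-f_1(x)\ge\alpha(x_2-x)$. Hence
$f_2-f_1\ge\alpha(x_2-x_1)$ on $E$, and $\int_Edx/(f_2-f_1)\le1/\alpha$. Integrate with respect to
$\mu(dt)$.
\end{proof}

\begin{lem}\label{comp}
Let $I$ be a compact interval, $I'$ an interval, $B$ a Banach space and $1\le p<\infty$. Let
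$\Phi_k,\Phi:I\to I'$ be bi-Lipschitz with a common constant, with $\Phi_k\to\Phi$ uniformly. If
$f_k\to f$ in $L^p(I';B)$, then $f_k\circ\Phi_k\to f\circ\Phi$ in $L^p(I;B)$.
\end{lem}

\begin{proof}
The composition operators are uniformly bounded on $L^p$. They converge on the dense subspace
of uniformly continuous functions.
\end{proof}

The next lemma is a weighted, quantitative variant of the continuity theorem of Marcus and
Mizel \cite{MM} for superposition operators.

\begin{lem}\label{chain}
Let \eqref{H} hold with $\omega(r)=r$. Let $W_k,W:[0,T]\to[0,M]$ be absolutely continuous, with
$W_k\to W$ uniformly and $W_k'$ equi-integrable. Put $g_k=\partial_t[\sigma(x,W_k(t))]$ and
$g=\partial_t[\sigma(x,W(t))]$. Then, for every $\phi\in L^\infty_+(Q)$,
\[
\limsup_{k\to\infty}\iint_Q\phi\,|g_k-g|\le5L\limsup_{k\to\infty}\iint_Q\phi\,|W_k'-W'|.
\]
\end{lem}

\begin{proof}
We use two standard facts about an absolutely continuous function $V$. First, $V'=0$ a.e.\ on the
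preimage of a null set. Second, $(F\circ V)'=f(V)V'$ a.e.\ if $F$ is a primitive of a bounded Borel
function $f$.

Let $f$ be a Borel version of $\partial_w\sigma$ with $|f|\le L$, extended by zero for
$w\notin[0,M]$. Let $f_\vep$ be its mollification in $w$, and put $q:=|f-f_\vep|\le2L$. Omitting
the variable $x$, we have
\[
|g_k-g|\le q(W_k)|W_k'|+q(W)|W'|+|f_\vep(W_k)-f_\vep(W)|\,|W'|+L|W_k'-W'|.
\]
The third term tends to $0$ in $L^1(Q)$. The first satisfies
\[
q(W_k)|W_k'|\le\sgn(W')\,q(W_k)W_k'+4L|W_k'-W'|.
\]
The functions $q(x,W_k)W_k'$ are equi-integrable. They are the time derivatives of
$\int_0^{W_k(t)}q(x,w)\,dw$, which converges uniformly. So they converge weakly in $L^1(Q)$ to
$q(x,W)W'$. This proves the assertion up to the error $2\iint_Q\phi\,q(x,W)|W'|$. For each $x$,
$f_\vep(x,\cdot)\to f(x,\cdot)$ a.e. By the first fact and dominated convergence, the error tends
to $0$ with $\vep$.
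\end{proof}

\subsection{Proof of Lemma \ref{rep}}

Let $\eta$ be a Lagrangian solution, and let $\varphi$ be a test function. Along a characteristic,
the derivative of $\varphi(t,\tau^{-1}(t))$ is $\partial_t\varphi+\lambda\partial_x\varphi$. Integrate
it from $\max\{\tau(0),0\}$ to $\min\{\tau(1),T\}$. The result is $-\varphi(s,0)$ if $\tau(0)=s\ge0$,
and $-\varphi(0,x)$ if $\tau(0)=s_0(x)$. Integration with respect to $\eta$ gives \eqref{weakeq}.
The same computation works with any earlier final time in place of $T$, as required in
\cite{CKW,SW}.

For the converse we use the superposition principle in the following form
\cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}.

\smallskip
\emph{Let $v$ be a bounded Borel function on $[0,T]\times\R$. Let $m(t)\in\cM(\R)$ be a Borel family
that solves $\partial_tm+\partial_x(vm)=0$ in the sense of distributions, with initial value
$m_{\rm in}$ and constant mass $|m_{\rm in}|$. Then there is a finite measure on the absolutely
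continuous solutions of $\gamma'=v(t,\gamma)$ under which $\gamma(0)$ has law $m_{\rm in}$ and
$\gamma(t)$ has law $m(t)$ for a.e.\ $t$.}
\smallskip

Let $\rho$ be a weak solution. In \eqref{weakeq}, take $\varphi=(1-x^j)\int_t^T\psi$ with $\psi\ge0$
continuous. The term containing $\lambda$ is nonpositive. Letting $j\to\infty$, we obtain
\[
Y(t):=|\rho_0|+u([0,t])-W(t)\ge0\qquad\text{for a.e. }t.
\]
After a change on a null set of times, this holds for all $t$. In particular $W\le M$.

We now place the future in-flux on $x<0$ and keep the finished products at $x=1$. Let $P(t)$ be
the image of $u|_{(t,T]}$ under $s\mapsto t-s$, and set
\[
m(t):=P(t)+\rho(t,\cdot)+Y(t)\delta_1,\qquad
v(t,x):=\begin{cases}1,&x<0,\\ \lambda(x,W(t)),&0\le x<1,\\ 0,&x\ge1.\end{cases}
\]
Let $m_{\rm in}$ be the sum of $\rho_0$ and the image of $u$ under $s\mapsto-s$. Then
$|m(t)|=|m_{\rm in}|$. We claim that
\[
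\int_0^T\!\!\int(\partial_t\varphi+v\,\partial_x\varphi)\,dm(t)\,dt+\int\varphi(0,\cdot)\,dm_{\rm in}=0
\]
for every $\varphi\in C^1([0,T]\times\R)$ with $\varphi(T,\cdot)=0$. For functions of $t$ alone, this
holds because the mass is constant. Subtracting $\varphi(t,1)$, we may thus assume that
$\varphi(\cdot,1)=0$. Then the point mass at $1$ contributes nothing, $P$ contributes
$\int(\varphi(s,0)-\varphi(0,-s))\,u(ds)$, and the claim follows from \eqref{weakeq}.

Apply the superposition principle. A curve $\gamma$ that starts at $-s\le0$ reaches $0$ at time $s$.
In $[0,1)$ its speed lies in $[1/b,1/a]$, and it stops on reaching $1$. Its part in $Q$, up to that
moment, is therefore a graph $t=\tau(x)$ with $\tau'=\sigma(x,W(\tau))$ a.e. Extend $\tau$ to $[0,1]$
by $\tau'=\sigma(x,c_-)$ on the left and $\tau'=\sigma(x,c_+)$ on the right. This defines a Borel map
$\gamma\mapsto\tau\in\cK$. We have $\tau(0)=s$ if $\gamma(0)=-s\le0$, and $\tau(0)=s_0(x)$ if
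$\gamma(0)=x\in[0,1]$.

Let $\eta$ be the image measure. The law of $\tau(0)$ under $\eta$ is $\nu$. Since $0\le\gamma(t)<x$
is equivalent to $\tau(0)\le t<\tau(x)$, formula \eqref{rhoeta} holds for a.e.\ $t$. In particular
$w_\eta=W$ a.e.\ on $[0,T]$, so $\eta$ is a Lagrangian solution. \qed

\end{document}
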